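\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\PDT}{PDT}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Top}{Top}

\title{Lower bounds for two algorithmic approaches\\ to the log-rank conjecture for XOR functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
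The log-rank conjecture for XOR functions asserts that a boolean function with $s$ nonzero Fourier coefficients has a parity decision tree of depth $\polylog(s)$. Two natural algorithms have been proposed for building such a tree: greedy folding, which goes back to Montanaro and Osborne (arXiv'09), and degree reduction, due to Tsang, Wong, Xie, and Zhang (FOCS'13). Hatami, Hosseini, Lovett, and Ostuni (ICALP'24) showed that the first step of greedy folding may achieve very little.

In this note, we prove lower bounds on the entire run of both algorithms. Greedy folding can need $\Omega(\sqrt{s})$ queries on a function of depth $O(\log s)$, which is tight up to a logarithmic factor. It can still need $s^{\Omega(\varepsilon)}$ queries if it optimizes over $(1-\varepsilon)\log s$ parities at a time. Degree reduction can need $\log^{2.29}s$ queries, although no function is known to require more than $O(\log^2 s)$.
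\end{abstract}

\section{Introduction}
The \textit{log-rank conjecture} of Lov\'asz and Saks \cite{LS93} predicts that a boolean matrix of real rank $r$ has deterministic communication complexity $\polylog(r)$. The best published upper bound is $O(\sqrt r)$, by Sudakov and Tomon \cite{ST23} following Lovett \cite{Lov16}. The best lower bound is $\Omega(\log^2 r)$, by Pabbaraju \cite{Pab26} following G\"o\"os, Pitassi, and Watson \cite{GPW18}.

For a matrix of the form $f(x+y)$ with $f:\F_2^n\to\{-1,1\}$, the rank is the \textit{Fourier sparsity} $s=|\supp(\widehat f)|$. By a theorem of Hatami, Hosseini, and Lovett \cite{HHL18}, its communication complexity is polynomially related to the parity decision tree depth $\PDT(f)$. This special case therefore takes the following form.

\begin{conjecture}[XOR log-rank conjecture]\label{conj:xor}
Every $f:\F_2^n\to\{-1,1\}$ of Fourier sparsity $s\ge2$ satisfies $\PDT(f)\le\polylog(s)$.
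\end{conjecture}

The best published bound is $\PDT(f)=O(\sqrt s)$ \cite{TWXZ13,STV14,MS20}. We neither prove nor disprove Conjecture~\ref{conj:xor}, and we do not improve the known bounds on $\PDT(f)$ itself. Our results are lower bounds for two algorithms through which one might hope to prove it.

\subsection{Two algorithms}
Both algorithms work in rounds. In each round they choose a subspace $W$ of parities, query a basis of $W$, and continue with the restricted function. They stop when that function is constant.

\paragraph{Greedy folding.}
Let $\cS$ be the Fourier support of the current function. Querying $W$ merges the elements of $\cS$ that are congruent modulo $W$. There are two natural ways to score the result:
\begin{align*}
c_1(W)&=\text{the number of cosets of $W$ that meet $\cS$},\\
c_2(W)&=\text{the largest Fourier sparsity of a restriction to a coset of $W^\perp$}.
\end{align*}
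The second score also accounts for cancellations. \textit{Greedy folding with lookahead $\ell$} chooses a subspace of dimension at most $\ell$ with the smallest score. (If $|\cS|=1$, it queries the remaining character.) Our results hold for either score and any way of breaking ties. For $\ell=1$ and the score $c_1$, the algorithm queries a nonzero $\gamma$ that maximizes $|\cS\cap(\cS+\gamma)|$, that is, a largest \textit{folding direction}. This is the approach of Montanaro and Osborne \cite{MO09}.

\paragraph{Degree reduction.}
Write the current function as $(-1)^P$, where $P$ is a polynomial over $\F_2$. \textit{Degree reduction} chooses a subspace $W$ of smallest dimension such that $P$ has lower degree on the cosets of $W^\perp$. This dimension is the \textit{polynomial rank} of $P$. The algorithm is due to Tsang, Wong, Xie, and Zhang \cite{TWXZ13}.

\subsection{Refuting greedy folding}
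Greedy folding would prove Conjecture~\ref{conj:xor} if some direction always folded a $1/\polylog(s)$ fraction of $\cS$. O'Donnell, Wright, Zhao, Sun, and Tan \cite{OWZST14} ruled out a constant fraction. Hatami, Hosseini, Lovett, and Ostuni \cite{HHLO24} then constructed functions in which every direction folds only $O(s^{5/6})$ elements, and Tarannikov \cite{Tar26} gave a further example without a large folding direction.

A bound on the folding directions of $f$ is a statement about the first query. It defeats the obvious analysis of the algorithm, but it does not bound the number of queries from below, since large folding directions may appear after a few restrictions. It also leaves room for an obvious repair, namely to choose several parities at once. We show that the algorithm itself fails, and that it still fails after this repair.

\begin{theorem}[Informal version of Theorem~\ref{thm:greedy}]\label{thm:greedy-informal}
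There are functions of arbitrarily large sparsity $s$, with $\PDT(f)=O(\log s)$, on which greedy folding makes $\Omega(\sqrt s)$ queries on every input.

Moreover, for each fixed $\varepsilon\in(0,1)$ there are such functions on which greedy folding with any lookahead $\ell\le(1-\varepsilon)\log s$ makes at least $s^{\varepsilon/6}$ queries on every input.
\end{theorem}

\begin{remark}
The first bound is nearly the largest possible. With lookahead $1$, every query lowers the dimension of the span of $\cS$, and Sanyal \cite{San19} proved that this dimension is $O(\sqrt s\log s)$. The range of $\ell$ in the second bound is sharp for our functions, since lookahead $\log s$ handles them in $O(\log s)$ rounds (see Remark~\ref{rem:sharp}).
\end{remark}

Like the function of \cite{HHLO24}, ours use disjoint affine subspaces as addresses; related functions appear in \cite{CGS21}. The new ingredient is a supply of \textit{decoys}. These are small gadgets, each shared by several addresses, whose folding directions are better than those of the address.

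\subsection{A super-quadratic lower bound for degree reduction}
Degree reduction underlies the known results for functions of low $\F_2$-degree $d$. Zhang \cite{Zha26} recently showed that it makes $O(4^d\log s)$ queries when $d\ge2$.

This algorithm cannot fail as badly as greedy folding. It has $O(\log s)$ rounds, and each round costs at most $\PDT(f)$ queries, so it makes $\polylog(s)$ queries if Conjecture~\ref{conj:xor} is true. The question is which exponent it can give. If the polynomial rank were always $O(\log s)$, it would give $\PDT(f)=O(\log^2s)$, matching the largest known gap in the log-rank problem. We show that neither the single rounds nor their total obey such a bound.

\begin{theorem}[Informal version of Theorem~\ref{thm:degree}]\label{thm:degree-informal}
There are functions of arbitrarily large sparsity $s$, with $\PDT(f)\le\log^{1.51}s$, whose polynomial rank is at least $\log^{1.29}s$ and on which degree reduction makes at least $\log^{2.29}s$ queries in the worst case.
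\end{theorem}

\paragraph{Overview.}
Section~\ref{sec:prelim} collects the facts we need. Greedy folding is treated in Section~\ref{sec:greedy} and degree reduction in Section~\ref{sec:degree}. Section~\ref{sec:conc} states two questions that remain.

\section{Preliminaries}\label{sec:prelim}
All logarithms are to base $2$.

\paragraph*{Parity decision trees.}
Each internal node of a parity decision tree asks for $\langle\gamma,x\rangle$ for some $\gamma\in\F_2^n$. We write $\PDT(f)$ for the least depth of such a tree computing $f$. After a basis of $W$ has been queried, the remaining inputs form a coset of $W^\perp$. We identify this coset with a cube by an affine bijection. Neither algorithm depends on which bijection is used.

\paragraph*{Boolean analysis.}
Let $\chi_\gamma(x)=(-1)^{\langle\gamma,x\rangle}$ and $f=\sum_\gamma\widehat f(\gamma)\chi_\gamma$. We use two standard facts, for which see \cite[Chapter~3]{OD14}.

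\begin{fact}\label{fact:subspace}
The Fourier support of the indicator function of an affine subspace $V+v$ is $V^\perp$.
\end{fact}

\begin{fact}\label{fact:restrict}
The Fourier coefficients of the restriction of $f$ to $x_0+W^\perp$ are indexed by the cosets $C$ of $W$. The coefficient at $C$ is $\sum_{\gamma\in C}\widehat f(\gamma)\chi_\gamma(x_0)$.
\end{fact}

\paragraph*{Polynomials over $\F_2$.}
We identify a function $P:\F_2^n\to\F_2$ with its multilinear polynomial, and write $\Top(P)$ for the sum of its monomials of largest degree. A set of variables \textit{hits} a polynomial if it contains a variable of each of its monomials. A set hits a product of nonzero polynomials on disjoint variables if and only if it hits one of the factors.

\begin{fact}[\cite{BC99}]\label{fact:degree}
If $\deg P\ge2$, then $(-1)^P$ has Fourier sparsity at least $2^{\deg P}$.
\end{fact}

\section{Many misleading folding directions}\label{sec:greedy}
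Greedy folding judges a query by its immediate effect. We exploit this by offering it many queries that look better than the useful ones and leave the function essentially unchanged.

\begin{theorem}\label{thm:greedy}
Let $\ell\ge1$, and let $k\ge\ell+4$ be odd. In each of the following two cases there is a boolean function $f$ of sparsity $s$, with $\PDT(f)\le2k+3$, on which greedy folding with any lookahead at most $\ell$ makes more than $M-\ell$ queries on every input.
\begin{enumerate}[label=(\roman*)]
\item $s=2^{2k+2}$ and $M=\sqrt s/2^{\ell+5}$.
\item $2^{k+3}\le s\le5\cdot2^{k+(k-\ell)/2}$ and $M=\lfloor2^{(k-\ell)/2}/(22k\ell)\rfloor$, provided that $M\ge1$.
\end{enumerate}
\end{theorem}

The first half of Theorem~\ref{thm:greedy-informal} is case~(i) with $\ell=1$. The same case gives $s^{1/2-o(1)}$ queries whenever $\ell=o(\log s)$. For the second half, use case~(ii) with $\ell=\lceil(1-\varepsilon/2)k\rceil$. Then $\log s\le(1+\varepsilon/4)k+3$. So for large $k$ we have $\ell\ge(1-\varepsilon)\log s$ and $M-\ell\ge2^{\varepsilon k/4-o(k)}\ge s^{\varepsilon/6}$.

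We begin with the addresses. Let $q=2^k$, and identify $\F_q^2$ with its dual through the form $\Tr(\xi x+\eta y)$. For $a\in\F_q$ put
\[
A_a=\bigl\{\bigl(x,\;x^3+(x+a)^3\bigr):x\in\F_q\bigr\}.
\]
The properties below are the familiar ones of the cube map, which also underlie Yoshiara's dual hyperovals \cite{Yos99}.

\begin{lemma}\label{lem:partition}
The sets $A_a$ partition $\F_q^2$ into $\F_2$-affine subspaces of codimension $k$. The Fourier support $T_a$ of $\one_{A_a}$ is a subspace of size $q$, and:
\begin{enumerate}[label=(\alph*)]
\item $|T_a\cap T_b|\le2$ for all $a\ne b$;
\item every nonzero vector lies in at most two of the $T_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $k$ is odd, cubing permutes $\F_q$. Hence each point $(x,y)$ lies in exactly one $A_a$. The expression $x^3+(x+a)^3=ax^2+a^2x+a^3$ is $\F_2$-affine in $x$, so $A_a$ is an affine subspace of codimension $k$.

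By Fact~\ref{fact:subspace}, $(\xi,\eta)\in T_a$ if and only if $\Tr(\xi x+\eta ax^2+\eta a^2x)=0$ for all $x$. As $\Tr(\eta ax^2)=\Tr(\sqrt{\eta a}\,x)$, this is equivalent to
\[
\xi^2=\eta a+\eta^2a^4.
\]
Suppose a nonzero $(\xi,\eta)$ lies in $T_a\cap T_b$ with $a\ne b$. Then $\eta\ne0$, and adding the two equations gives $\eta(a+b)^3=1$. Thus $a$ and $b$ determine $\eta$ and then $\xi$, which proves~(a). Likewise $\eta$ determines $a+b$, which proves~(b).
\end{proof}

\begin{example}[Addressing with decoys]\label{ex:decoys}
Let $I\subseteq\F_q$ be a set of size $m=LM$, partitioned into groups $I_1,\dots,I_M$ of size $L$. For $w\in\F_q^2$, $u\in\F_2^I$ and $z=(z_1,\dots,z_M)$, define
\[
f(w,u,z)=
\begin{cases}
(-1)^{u_a+p_j(z_j)} & w\in A_a\text{ and }a\in I_j,\\
1 & w\notin\bigcup_{a\in I}A_a.
\end{cases}
\]
Each group is either \emph{live} or \emph{dead}. For a live group, $z_j\in\F_2^2$ and $p_j(z_j)=z_{j,1}z_{j,2}$. For a dead group, $z_j\in\F_2$ and $p_j$ is affine.
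\end{example}

The functions in Theorem~\ref{thm:greedy} have all groups live; dead groups appear as the algorithm runs. Querying $w$, and then the relevant $u_a$ and $z_j$, shows that $\PDT(f)\le2k+3$.

Let $Z_j$ be the space of parities of $z_j$, and let $E_j\subseteq Z_j$ be the Fourier support of $(-1)^{p_j}$. Then $E_j=Z_j$ has four elements if group $j$ is live, and $E_j$ is a single point if it is dead. Writing $e_a$ for the parity $u_a$, the Fourier support of $f$ is the disjoint union
\begin{equation}\label{eq:support}
\cS=R\;\cup\;\bigcup_{a\in I}P_a,
\qquad P_a=T_a\times\{e_a\}\times E_j\quad\text{for }a\in I_j .
\end{equation}
Here $R$ is the Fourier support of $1-\sum_{a\in I}\one_{A_a}(w)$. It is contained in $\bigcup_{a\in I}T_a\times\{0\}\times\{0\}$, and it is empty if $I=\F_q$.

The usefulness of $\ell$ queries to the address is measured by
\[
N=\max\Bigl\{\,\bigl|\{a\in I:T_a\cap U\ne\{0\}\}\bigr|\;:\;U\text{ is an $\F_2$-subspace of }\F_q^2,\ \dim U\le\ell\Bigr\}.
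\]
Fix a subspace $W$ of dimension at most $\ell$. We divide $\cS$ into \textit{cells}, which record the merging caused by the decoys alone. Each element of $R$ is a cell by itself. For $a\in I_j$, the cells of $P_a$ are its congruence classes modulo $W\cap Z_j$. Every cell lies within one coset of $W$. Call a cell \textit{spoiled} if this coset contains another cell.

\begin{claim}\label{claim:spoiled}
The number of spoiled cells is at most
\[
B=5qN+8q\ell+16\cdot2^\ell+
\begin{cases}
0 & I=\F_q,\\
2m^2\cdot 2^\ell & I\ne\F_q.
\end{cases}
\]
\end{claim}

\begin{proof}
Let $U$ be the projection of $W$ to the first component $\F_q^2$. We count the elements $\gamma\in\cS$ that are congruent modulo $W$ to some $\gamma'$ in a different cell.
\begin{itemize}[leftmargin=1.7cm]
\item[\textbf{Case 1:}] $\gamma,\gamma'\in P_a$. The first component of $\gamma+\gamma'$ lies in $T_a\cap U$. It is nonzero, since otherwise $\gamma$ and $\gamma'$ would share a cell. There are at most $N$ such $a$, and so at most $4qN$ such $\gamma$.

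\item[\textbf{Case 2:}] $\gamma\in P_a$ and $\gamma'\in P_b$ with $a\ne b$. Fix the sum $\gamma+\gamma'\in W$. Its second component determines $\{a,b\}$, which leaves two choices for $a$. By Lemma~\ref{lem:partition}(a) there are then at most two choices for the first component of $\gamma$, and there are at most four for the third. This gives at most $16\cdot2^\ell$ elements.

\item[\textbf{Case 3:}] $\gamma,\gamma'\in R$. This requires $I\ne\F_q$. Say the first components of $\gamma$ and $\gamma'$ lie in $T_a$ and $T_b$, with $a,b\in I$. Their sum is a nonzero $\xi\in U$. If $a=b$, then $T_a\cap U\ne\{0\}$, which gives at most $qN$ elements. If $a\ne b$, then each triple $(a,b,\xi)$ gives at most two elements, for a total of at most $2m^2\cdot2^\ell$.

\item[\textbf{Case 4:}] One of $\gamma,\gamma'$ is in $P_a$ and the other is in $R$. Then $e_a$ lies in the projection of $W$ to the second component, which happens for at most $\ell$ values of $a$. These sets $P_a$ contain at most $4q\ell$ elements in total. The elements of $R$ not counted in Case~3 are pairwise incongruent, so at most $4q\ell$ of them occur here. \qedhere
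\end{itemize}
\end{proof}

Call $W$ a \textit{decoy subspace} if it is spanned by $\ell$ nonzero vectors, taken from the spaces $Z_j$ of $\ell$ different live groups.

\begin{claim}\label{claim:forced}
Suppose that $B<qL$ and that at least $\ell$ groups are live. Then every subspace of dimension at most $\ell$ that minimizes $c_1$ or $c_2$ is a decoy subspace.
\end{claim}

\begin{proof}
For each live group let $r_j=\dim(W\cap Z_j)$, and let $\lambda$ be the number of live groups with $r_j\ge1$. The spaces $Z_j$ are independent, so $\sum_jr_j\le\ell$. In particular, $\lambda=\ell$ if $W$ is a decoy subspace, and $\lambda\le\ell-1$ otherwise. A decoy subspace spoils no cell, because its vectors vanish in the first two components.

Consider $c_1$ first. If $r_j\in\{1,2\}$ and $a\in I_j$, then the $4q$ elements of $P_a$ form $4q/2^{r_j}=4q-(1+r_j)q$ cells. Hence a decoy subspace has score $|\cS|-2\ell qL$. Any other $W$ has score at least the number of its unspoiled cells, which is at least
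\[
|\cS|-\Bigl(\lambda+\sum_jr_j\Bigr)qL-B\;\ge\;|\cS|-(2\ell-1)qL-B\;>\;|\cS|-2\ell qL.
\]

For $c_2$, fix any coset $x_0+W^\perp$. Call a cell $C$ \textit{active} if $\sum_{\gamma\in C}\widehat f(\gamma)\chi_\gamma(x_0)\ne0$. Every cell of size one is active. Now let $a\in I_j$, where $j$ is live and $r_j\ge1$, and fix a first component in $T_a$. By Fact~\ref{fact:restrict}, the sums over the corresponding cells are, up to a common nonzero factor, the Fourier coefficients of $(-1)^{p_j}$ restricted to a proper affine subspace of $\F_2^2$. That subspace has at most two points, so the restriction is a character up to sign, and exactly one of these cells is active. Thus $P_a$ contains exactly $q$ active cells.

In total there are $|\cS|-3\lambda qL$ active cells. By Fact~\ref{fact:restrict}, each unspoiled active cell gives its own nonzero Fourier coefficient of the restriction of $f$. So a decoy subspace has score $|\cS|-3\ell qL$, while any other $W$ has score at least $|\cS|-3(\ell-1)qL-B$, which is larger.
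\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Start with all groups live, and suppose that $B<qL$. Whatever the answers are, querying a decoy subspace restricts $\ell$ of the blocks $z_j$ to lines, on which $p_j$ is affine. The result is again a function from Example~\ref{ex:decoys}, with the same $I$ and with $\ell$ more dead groups. By Claim~\ref{claim:forced}, the algorithm continues in this way for as long as $\ell$ groups are live. It therefore makes more than $M-\ell$ queries. Since $B$ is nondecreasing in $\ell$, the same conclusion holds for every smaller lookahead.

For case~(i), take $I=\F_q$ and $L=2^{\ell+4}$. By \eqref{eq:support}, $s=4q^2$, and $M=q/L$ has the stated value. Lemma~\ref{lem:partition}(b) gives $N<2^{\ell+1}$. Using $2\ell\le2^\ell$ and $q\ge8$, we get
\[
B<(10+4+2)\,q\,2^\ell=qL.
\]

For case~(ii), take $L=22k\ell$ and $m=LM$, so that $m\ge4$ and $m^2\cdot2^\ell\le q$. Let $I$ be a uniformly random subset of $\F_q$ of size $m$. Fix a subspace $U$ of dimension at most $\ell$. By Lemma~\ref{lem:partition}(b), fewer than $2^{\ell+1}$ elements $a\in\F_q$ satisfy $T_a\cap U\ne\{0\}$. The probability that $I$ contains at least $\nu$ of them is at most
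\[
\binom m\nu\Bigl(\frac{2^{\ell+1}}q\Bigr)^\nu\le\Bigl(\frac2m\Bigr)^\nu\le2^{-\nu}.
\]
There are at most $2^{2k\ell}$ choices of $U$. Taking $\nu=2k\ell+1$ in a union bound, we find a set $I$ with $N\le2k\ell$. For this set,
\[
B\le(10k\ell+8\ell+1+2)\,q<qL.
\]
Finally, \eqref{eq:support} gives $4mq\le s\le5mq$, which implies the stated bounds on $s$.
\end{proof}

\begin{remark}\label{rem:sharp}
Every input of $f$ lies in a monochromatic affine subspace of codimension at most $k+3$: require $w\in A_a$, and if $a\in I_j$, also fix $u_a$ and $z_j$. Every restriction of $f$ inherits this property. If a function is constant on a coset of $W^\perp$, then by Fact~\ref{fact:restrict} no coset of $W$ other than $W$ contains exactly one element of its support, so $c_2(W)\le c_1(W)\le(|\cS|+1)/2$. This is the halving argument of \cite{TWXZ13}. Consequently, greedy folding with lookahead at least $k+3$ finishes in $O(\log s)$ rounds, and $k+3\le\log s$ in both cases.
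\end{remark}

\section{Many expensive degree reductions}\label{sec:degree}
We now prove the following quantified version of Theorem~\ref{thm:degree-informal}. The exponents there come from $\log_48=1.5$, $\log_46>1.29$ and $\log_424>2.29$.

\begin{theorem}\label{thm:degree}
For every $t\ge1$ there is a boolean function $f=(-1)^P$ of sparsity $s$ with
\[
4^t\le\log s\le O(t\,4^t)\qquad\text{and}\qquad\PDT(f)=O(t\,8^t),
\]
such that $P$ has polynomial rank $6^t-1$, and every tree built by degree reduction has depth at least $4^t(6^t-1)$.
\end{theorem}

We again use an addressing function. This time we need address bits whose degree is very expensive to lower, so that the algorithm prefers to work on the table. Define $G:\F_2^8\to\F_2$ by
\[
G(x,x')=\sum_{i=1}^4x_i+\sum_{1\le i<j\le4}(x_i+x_i')(x_j+x_j').
\]
With two pairs of variables in place of four, this is the sortedness function used in \cite{OWZST14}, up to renaming and negating variables. As in that paper, we amplify by composition. Let $G_0$ be the product of two variables, and let $G_t$ be $G$ applied to eight copies of $G_{t-1}$ on disjoint variables. The $2\cdot8^t$ variables of $G_t$ are split into \textit{bottom pairs}, one for each copy of $G_0$.

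\begin{lemma}\label{lem:gadget}
The function $(-1)^{G_t}$ has Fourier sparsity at most $2^{4^{t+1}}$, and every set of variables that hits $\Top(G_t)$ has size at least $6^t$.
\end{lemma}

\begin{proof}
The function $(-1)^G$ is $(-1)^{x_1+\dots+x_4}$ times a function of the four sums $x_i+x_i'$. So it is a combination of at most $16$ characters, each of which involves exactly one of $x_i,x_i'$ for every $i$. The sparsity $s_t$ of $(-1)^{G_t}$ therefore satisfies $s_t\le16s_{t-1}^4$ and $s_0=4$. By induction, $\log s_t\le(10\cdot4^t-4)/3\le4^{t+1}$.

The quadratic monomials of $G$ are the edges of the complete $4$-partite graph $K_{2,2,2,2}$. If $Q_v$ denotes the top part of the copy of $G_{t-1}$ at the vertex $v$, then $\Top(G_t)$ is the sum of $Q_vQ_{v'}$ over all edges $\{v,v'\}$. Different edges contribute different monomials. Thus a set hits $\Top(G_t)$ only if the vertices $v$ for which it hits $Q_v$ form a vertex cover. Every vertex cover of $K_{2,2,2,2}$ has at least six vertices, and the bound follows by induction.
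\end{proof}

\begin{example}[Addressing with robust address bits]\label{ex:robust}
Let $M=4^t$, $N=6^t-1$ and $b=5t$. Let $\sigma=(\sigma_1,\dots,\sigma_b)$ consist of copies of $G_t$ on disjoint variables. For each $(j,i)\in[M]\times[N]$, let $X_{j,i}$ be the product of a \emph{block} of $j+2$ new variables; we call $j$ the \emph{level} of the block. Since $MN\le2^b$, we may assign distinct addresses $\alpha_{j,i}\in\F_2^b$ to the blocks. For $0\le h\le M$ put
\[
P_h=\sum_{j=1}^{h}\sum_{i=1}^N\one[\sigma=\alpha_{j,i}]\cdot X_{j,i},
\]
and let $P=P_M$ and $f=(-1)^P$.
\end{example}

The indicator $\one[\sigma=\alpha]$ is the product of $b$ factors, each equal to $\sigma_c$ or $\sigma_c+1$. Its top part does not depend on $\alpha$. Hence, for $h\ge1$,
\begin{equation}\label{eq:top}
\Top(P_h)=\Top(\sigma_1)\cdots\Top(\sigma_b)\cdot\bigl(X_{h,1}+\dots+X_{h,N}\bigr).
\end{equation}
By Lemma~\ref{lem:gadget}, no set of at most $N$ variables hits one of the first $b$ factors. So a set of at most $N$ variables hits \eqref{eq:top} only if it consists of exactly one variable from each block of level $h$.

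The next claim extends this from variables to arbitrary parities. Its proof passes to a leading term, in the manner of Sawin and Tao's lower bound for slice rank \cite{SaT16}. We allow the domain of $P_h$ to have additional variables on which $P_h$ does not depend.

\begin{claim}\label{claim:rank}
For $1\le h\le M$, the polynomial rank of $P_h$ is $N$. Every subspace $W$ that attains it has a basis $\lambda_1,\dots,\lambda_N$ in which $\lambda_i$ is a nonzero parity of the variables in block $(h,i)$.
\end{claim}

\begin{proof}
Fixing one variable in each block of level $h$ lowers the degree, so the rank is at most $N$. Let $d=\deg P_h$, and let $W$ be any subspace of dimension $r\le N$ such that $P_h$ has degree less than $d$ on $W^\perp$. Choose a basis $w_1,\dots,w_r$ of $W$, viewed as linear forms.

By extending this basis to a system of coordinates, we can write $P_h=Q_0+\sum_iw_iQ_i$, where $Q_0,\dots,Q_r$ have degree less than $d$. Since $w_i^2=w_i$ as functions,
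\[
w_1\cdots w_r\,P_h=w_1\cdots w_r\,(Q_0+Q_1+\dots+Q_r),
\]
and the right side has degree less than $d+r$. Now return to the original variables, and take the part of degree $d+r$ on the left side. We obtain
\begin{equation}\label{eq:wedge}
\Top(P_h)\cdot\sum_{|J|=r}\det(W_J)\,x^J=0,
\end{equation}
where monomials with a repeated variable are discarded. Here $x^J$ is the product of the variables in $J$, and $W_J$ is the $r\times r$ matrix of their coefficients in $w_1,\dots,w_r$.

Call an assignment of real weights to the variables \textit{balanced} if the weights are distinct, and they sum to zero on every bottom pair and on every block of level $h$. The weight of a monomial is the sum of the weights of its variables. Every monomial in \eqref{eq:top} is a union of bottom pairs and one block of level $h$, so it has weight zero.

The sets $J$ with $\det(W_J)\ne0$ are the bases of the column matroid of the matrix with rows $w_1,\dots,w_r$. For distinct weights there is a unique basis $J^*$ of largest weight, and it is found by choosing independent columns greedily, starting from the heaviest. The terms of \eqref{eq:wedge} with this weight are those of $\Top(P_h)\,x^{J^*}$, so this product vanishes. Distinct monomials that avoid $J^*$ remain distinct after multiplication by $x^{J^*}$. Therefore $J^*$ hits $\Top(P_h)$. By the observation before the claim, $r=N$, and
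\begin{equation}\label{eq:transversal}
J^*\text{ consists of exactly one variable from each block of level }h.
\end{equation}
This holds for every balanced assignment, and we apply it in two ways.

First, suppose that some form in $W$ involves a variable $v$ outside the blocks of level $h$. There is a balanced assignment in which $v$ is the heaviest variable. Then $v\in J^*$, contradicting \eqref{eq:transversal}.

Second, suppose that the projection of $W$ to a block of level $h$ has dimension at least $2$. Then two variables $v,v'$ of this block have independent columns. The block contains a third variable, which can offset their weights, so there is a balanced assignment in which $v$ and $v'$ are the two heaviest variables. Then both lie in $J^*$, again contradicting \eqref{eq:transversal}.

Thus $W$ is contained in the direct sum of its projections to the $N$ blocks of level $h$, and each projection has dimension at most $1$. Since $\dim W=N$, each projection has dimension exactly $1$ and $W$ equals their direct sum.
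\end{proof}

The theorem now follows by answering the queries adversarially.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Suppose the current polynomial is $P_h$ with $h\ge1$. By Claim~\ref{claim:rank}, the algorithm makes $N$ queries, and these are equivalent to querying $\lambda_1,\dots,\lambda_N$. Answer so that each $\lambda_i$ differs from its value on the all-ones assignment. Then every $X_{h,i}$ vanishes on the remaining inputs, and no variable outside the blocks of level $h$ has been constrained. The restricted polynomial is therefore $P_{h-1}$. Starting from $h=M$, we obtain a path with $MN=4^t(6^t-1)$ queries.

At most one term of $P$ is nonzero on any input. So, over the reals,
\[
f=1-2\sum_{j,i}\one[\sigma=\alpha_{j,i}]\cdot X_{j,i}.
\]
By Lemma~\ref{lem:gadget}, each indicator has sparsity at most $(1+2^{4^{t+1}})^b$. Each $X_{j,i}$ has sparsity at most $2^{M+2}$, and there are $MN$ terms. Hence $\log s=O(t\,4^t)$. In the other direction, $\log s\ge\deg P\ge4^t$ by Fact~\ref{fact:degree}. Finally, reading all variables of $\sigma$ and then the addressed block shows that $\PDT(f)\le2b\cdot8^t+M+2=O(t\,8^t)$.
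\end{proof}

\section{Conclusion}\label{sec:conc}
Both of our functions satisfy Conjecture~\ref{conj:xor}, and in both cases the efficient strategy is to read the address first. The two algorithms fail because a query to the table always looks better by their own measure.

Two questions remain. The first is whether greedy folding with lookahead $C\log s$, for some constant $C$, always reduces the sparsity by a constant factor. This would give $\PDT(f)=O(\log^2s)$, and Theorem~\ref{thm:greedy} shows that $C$ cannot be less than $1$. The second is whether the super-quadratic behavior in Theorem~\ref{thm:degree} can be forced on every algorithm. By \cite{HHL18} the two problems are polynomially related, but we do not know a function with $\PDT(f)\ge\log^{2+\varepsilon}s$, nor a boolean matrix of rank $r$ with communication complexity at least $\log^{2+\varepsilon}r$.

\end{document}
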